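\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{\bf\Large Exact Connection Coefficients for the Dirac Equation in Standard Cosmological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time equation of a massive Dirac field is solved between the big bang and late times in the flat Friedmann-Robertson-Walker (FRW) universe, for every constant equation of state $-1/3<w\le1$. This includes the matter-dominated model. The connection coefficients are given exactly, for all momenta, by one sequence of numbers, which is the unique solution of a system of quantization conditions. For $0\le w\le1$ an explicit iteration gives this sequence with error at most $\frac14(7/8)^L$ after $L$ steps. We also prove a late-time formula with an error bound for every ever-expanding model, and reduce the open and closed models to the flat ones up to explicit errors.
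\end{abstract}
{\bf PACS 03.65.Pm, 04.62.+v}

\section{Introduction}

The late-time state of a fermion in an expanding universe, and the number of pairs which the expansion creates, depend on how the solutions at the big bang connect to those at large times. Let $R$ be the FRW scale factor and $\tau=\int_0^t dt/R$ the conformal time. Separation of the Dirac Equation (DE) for mass $m$ and comoving momentum $k>0$ leaves the time equation [1]
\begin{equation}
T''+2iMT'+(2iM'+k^2)T=0,\qquad M=mR. \tag{1}
\end{equation}
Zecca [1] studied the solution with $T(0)=1$, $T'(0)=0$ in the matter-dominated models. Sharif [2] corrected its power series, gave the first terms for the radiation-dominated models, and stated that $T\cong R^{-1}$ at large times. Finitely many terms of a power series do not determine the late-time amplitude.

Barut and Duru [3] solved the flat models $R\propto t$, $t^{1/2}$ and $e^{Ht}$ by classical special functions. Other models have been treated by the WKB approximation [4,5], and some curved ones by series of special functions [6]. The explicit fundamental solutions of [7] need a mass term proportional to $1/t$. The equivalent two-level problem with a nonlinear power-law sweep has been studied by approximations and numerically [8]. To our knowledge, the only decelerating flat one-fluid model whose connection coefficients are known exactly is the radiation-dominated one.

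Here we determine them for all fluids with $-1/3<w\le1$, where $w$ is the ratio of pressure to energy density. The method comes from the exact quantization of Voros [9] and the ODE/IM correspondence [10]. The closest results are those of Suzuki [11] and Avila [12]. Suzuki derived Bethe equations for the potentials $x^{2n}\pm\alpha x^{n-1}$, $n>1$; for $\alpha=n$ they are the exponentiated form of our Eq.(29). Avila proved that Voros's scheme for $x^{2n}$, $n>1$, converges geometrically, with a constant which is not explicit. The use of counting functions is in the spirit of [13]. What is new here is the exact link with Eq.(1) for all $w>-1/3$, the uniqueness theorem for the resulting coupled system, and a contraction with an explicit rate on the whole range from dust to stiff matter.

For the above initial values, Eq.(1) has the first integral $T'+2iMT+k^2\int_0^\tau T=0$. Since $\int_0^\tau M=mt$, the vector $\psi=e^{imt}\,(T,\,-ik\int_0^\tau T)$ satisfies
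\begin{equation}
i\psi'=H\psi,\qquad H=\begin{pmatrix}M&k\\k&-M\end{pmatrix},\qquad \psi(0)=(1,0). \tag{2}
\end{equation}

Section two defines the connection coefficients for a general expansion. In section three we derive their exact form in the flat models, and in section four we solve the quantization conditions. Section five applies the results to the radiation- and matter-dominated universes, and the last section discusses them.

\section{Solutions in a General Expanding Model}

Let $M$ be continuous on $[0,\tau_\infty)$, $\tau_\infty\le\infty$, and continuously differentiable for $\tau>0$, with $M(0)=0$, $M'\ge0$ and $M\to\infty$ as $\tau\to\tau_\infty$. Put
\begin{equation}
\omega=\sqrt{k^2+M^2},\quad \Omega=\int_0^\tau\omega,\quad \chi=\tfrac12\arctan\frac kM,\quad q=-\chi'\ge0. \tag{3}
\end{equation}
The angle $\chi$ falls from $\pi/4$ to $0$. The vectors $e_+=(\cos\chi,\sin\chi)$ and $e_-=(-\sin\chi,\cos\chi)$ satisfy $He_\pm=\pm\omega e_\pm$.

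We shall need the more general equation $y'=-\lambda Hy$ with $\re\lambda\ge0$. The substitution $y=e^{-\lambda\Omega}(fe_++ge_-)$ gives
\begin{equation}
f'=-qg,\qquad g'=2\lambda\omega g+qf. \tag{4}
\end{equation}
The solution with $(f,g)\to(1,0)$ at $\tau_\infty$ is obtained by iterating
\begin{equation}
f(\tau)=1+\int_\tau^{\tau_\infty}qg\,d\tau',\qquad
g(\tau)=-\int_\tau^{\tau_\infty}e^{-2\lambda[\Omega(\tau')-\Omega(\tau)]}\,qf\,d\tau'. \tag{5}
\end{equation}
The $j$th term is bounded by $\chi^j/j!$. Thus the series converges uniformly in $\tau$ and $\lambda$, its sum is holomorphic for $\re\lambda>0$ and continuous for $\re\lambda\ge0$, and $|f-1|\le\cosh(\pi/4)-1<1/3$.

For $\lambda=i$ we call this solution $\Psi$. It has unit norm, and the {\it connection coefficients} are defined by $\Psi(0)=(A_k,B_k)$. By Eq.(4) the derivative of $(f,e^{-2i\Omega}g)$ has norm $q$. Also $|e_+-(1,0)|\le\chi$. Hence
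\begin{equation}
|e^{i\Omega}\Psi-(1,0)|\le2\chi\le k/M. \tag{6}
\end{equation}
A second solution of $i\psi'=H\psi$ is $\Psi^\perp=(-\bar\Psi_2,\bar\Psi_1)$, and the initial value in Eq.(2) gives $\psi=\bar A_k\Psi-B_k\Psi^\perp$. Using $|A_k|^2+|B_k|^2=1$, we obtain for all $\tau>0$
\begin{equation}
T=e^{-imt}(\bar A_k\Psi_1+B_k\bar\Psi_2),\qquad
\left|T-\bar A_ke^{-i(mt+\Omega)}\right|\le\frac{k}{mR}. \tag{7}
\end{equation}
The vectors $e_\pm(0)$ define positive and negative frequency at the big bang, where the equation is massless. With this initial vacuum, the probability of pair creation in the mode $k$ is
\begin{equation}
P_k=|g(0)|^2=\tfrac12|A_k-B_k|^2. \tag{8}
\end{equation}

Neither coefficient can vanish. This follows from the geometric bound $P_k<1/2$ (compare [14,15]), which we prove for completeness. The ratio $r=-g/f$ obeys $r'=2i\omega r-q(1+r^2)$, so $(\arctan|r|)'=-q\cos(\arg r)$ wherever $r\ne0$. Therefore $|r|\le\tan\chi$. If $|r(0)|=1$, then $r=\tan\chi>0$ on the open set where $q>0$, and this contradicts the imaginary part of the equation for $r$. Since $A_k,B_k=f(0)[1\pm r(0)]/\sqrt2$, we conclude that $0<|A_k|<1$.

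Finally, take two expansion histories $M$ and $\tilde M$. Their unitary propagators up to time $\tau$ differ by at most $\int_0^\tau|M-\tilde M|$, and so do their phases $\Omega$. Thus Eq.(6) gives, for every $\tau$,
\begin{equation}
|(A_k,B_k)-(\tilde A_k,\tilde B_k)|\le\frac k{M(\tau)}+\frac k{\tilde M(\tau)}+2\int_0^\tau|M-\tilde M|. \tag{9}
\end{equation}

\section{Solutions in the Flat Cosmological Models}

For constant $w>-1/3$ we have $M=M_0\tau^n$ with $n=2/(1+3w)$. We measure $k$ and $1/\tau$ in units of $M_0^{1/(n+1)}$, so that $M=\tau^n$. We shall use
\begin{equation}
\left.
\begin{array}{l}
s=\dfrac{2n}{n+1}=\dfrac4{3(1+w)},\qquad \phi=\dfrac{\pi s}4,\qquad \gamma=\pi(s-1),\\[3mm]
b=\displaystyle\int_0^\infty e^{-2x^{n+1}/(n+1)}dx,\quad
c=\int_0^1\sqrt{1-x^{2n}}\,dx,\quad z(k)=\frac c\pi k^{2/s}.
\end{array}
\right\} \tag{10}
\end{equation}
Note that $0<s<2$ and $0<\phi<\pi/2$.

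\begin{description}
\item{\bf (i) Complex Momentum}
\end{description}

Consider on $x\ge0$ the system
\begin{equation}
u'=-x^nu-\kappa v,\qquad v'=x^nv-\kappa u. \tag{11}
\end{equation}
Fix $X>0$ and let $|\kappa|<X^n$. For $x\ge X$, the function $\omega=\sqrt{x^{2n}+\kappa^2}$ has positive real part, $\chi=\frac12\arctan(\kappa/x^n)$ is holomorphic in $\kappa$, and $\int_X^\infty|\chi'|$ is locally bounded in $\kappa$. The iteration (5) with $\lambda=1$ therefore yields a solution $y_X=(u,v)$, holomorphic in $\kappa$, with $\exp(\int_X^x\omega)\,y_X\to(1,0)$. We continue it to $x=0$. It is unique, since two decaying solutions have zero Wronskian. By uniqueness $u$ is even in $\kappa$, $v$ is odd, and both are real for real $\kappa$.

For $\re\kappa\ge0$ define
\begin{equation}
(A(\kappa),B(\kappa))=\exp\left(-\int_0^X\omega\,dx\right)y_X(0), \tag{12}
\end{equation}
where on the imaginary axis $\omega$ is the limit from the right. This does not depend on $X$. The functions $A,B$ are holomorphic for $\re\kappa>0$, continuous up to the boundary, and real for $\kappa>0$. First-order perturbation of Eq.(11) shows that $A\to1$ and $B/(b\kappa)\to1$ as $\kappa\to0$. At $\kappa=ik$ the integral in Eq.(12) has imaginary part $\pi z(k)$. Hence $e^{i\pi z(k)}A(ik)$ is real and $e^{i\pi z(k)}B(ik)$ is imaginary.

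Differentiating $\re(\bar uv)$ with the help of Eq.(11), we find
\begin{equation}
\re[\bar u(0)v(0)]=\re\kappa\int_0^\infty(|u|^2+|v|^2)\,dx. \tag{13}
\end{equation}
It follows that $F=(A+B)/\sqrt2$ has no zero in $\re\kappa\ge0$. It also follows that $\rho=(A-B)/(A+B)$ satisfies $|\rho|<1$ for $\re\kappa>0$ and $|\rho|=1$ for $\re\kappa=0$.

For $\kappa>0$, the substitution $x=\kappa^{1/n}\tau$ turns Eq.(11) into $y'=-\lambda Hy$ with $k=1$ and $\lambda=\kappa^{2/s}$. Thus $(A,B)$ is the value at $\tau=0$ of the solution (5), and $F=f(0)$. By analytic continuation this remains true for $|\arg\kappa|\le\phi$, which corresponds to $\re\lambda\ge0$. The same rescaling turns the physical problem with momentum $k$ into the one with $k=1$ and $\lambda=ik^{2/s}$. Therefore
\begin{equation}
A_k=A(ke^{i\phi}),\quad B_k=B(ke^{i\phi}),\qquad |F-1|<\tfrac13\ \text{ for }|\arg\kappa|\le\phi. \tag{14}
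\end{equation}

\begin{description}
\item{\bf (ii) The Normalization Condition}
\end{description}

Write $\hat\kappa=\kappa e^{-2i\phi}$. On the ray $\arg\kappa=\phi$ we have $\hat\kappa=\bar\kappa$, and $|A_k|^2+|B_k|^2=1$ becomes
\begin{equation}
F(\kappa)F(\hat\kappa)\,[1+\rho(\kappa)\rho(\hat\kappa)]=1. \tag{15}
\end{equation}
By analytic continuation this holds in the sector $2\phi-\pi/2\le\arg\kappa\le\pi/2$. For $\kappa\ne0$ in this sector at least one of $\kappa,\hat\kappa$ has positive real part, so the bracket has positive real part. Let $\arg F$ be the continuous branch which vanishes at $\kappa=0$, and let $\Arg$ denote the principal value. Then
\begin{equation}
\arg F(\kappa)+\arg F(\hat\kappa)+\Arg[1+\rho(\kappa)\rho(\hat\kappa)]=0. \tag{16}
\end{equation}
By Eq.(14), $\arg F$ is bounded for $|\arg\kappa|\le\phi$. Eq.(16) carries this bound to $\phi\le\arg\kappa\le\pi/2$ in finitely many steps of angle $2\phi$. By reflection, $\arg F$ is bounded in the whole half-plane.

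\begin{description}
\item{\bf (iii) The Connection Coefficients}
\end{description}

Put $\Phi(k)=\arg F(ik)+\pi z(k)$. The reality properties after Eq.(12) give $\rho(ik)=e^{-2i\Phi(k)}$. As a ratio of combinations of $u(0)$ and $v(0)$, the function $\rho$ is holomorphic across the imaginary axis. Since $\log|\rho|$ vanishes on the axis and is negative to its right, Hopf's lemma and the Cauchy-Riemann equations give $\Phi'>0$. Moreover $\Phi(0)=0$ and $\Phi=\pi z+O(1)$. Hence for each $j\ge1$ there is exactly one $k_j>0$ with $\Phi(k_j)=\pi j/2$, and $z_j=z(k_j)$ satisfies $z_j=j/2+O(1)$.

We call a sequence of positive numbers $z_j$ {\it admissible} if
\[
\eta=\sup_j|z_j-j/2|<\infty,
\]
and attach to it the counting functions
\begin{equation}
N_A(z)=\#\{l\text{ odd}:z_l\le z\},\qquad
N_B(z)=\tfrac12+\#\{l\text{ even}:z_l\le z\}. \tag{17}
\end{equation}

The functions $\arg A=\arg F+\Arg(1+\rho)$ and $\arg B=\arg F+\Arg(1-\rho)$ are bounded and harmonic for $\re\kappa>0$, and vanish for $\kappa>0$. Substituting $\rho=e^{-2i\Phi}$, we see that their boundary values at $\kappa=ik$, $k\neq k_j$, are $\pi(N_A-z)$ and $\pi(N_B-z)$, taken at $z=z(k)$. Poisson's formula in the upper half-plane of $\kappa^2$ now gives
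\begin{equation}
\log A(\kappa)=\int_0^\infty\frac{2\kappa^2}{p^2+\kappa^2}\,[N_A(z(p))-z(p)]\,\frac{dp}p. \tag{18}
\end{equation}
Indeed, the two sides have the same imaginary part and both tend to zero as $\kappa\to0$. The same formula holds for $\log(B/b\kappa)$ with $N_B-\frac12$ in place of $N_A$. With $\zeta=z(k)$, Eq.(14) then yields
\begin{equation}
\left.
\begin{array}{l}
A_k=\exp\left\{s\displaystyle\int_0^\infty\frac{N_A(z)-z}{1+e^{-2i\phi}(z/\zeta)^s}\,\frac{dz}z\right\},\\[4mm]
B_k=bke^{i\phi}\exp\left\{s\displaystyle\int_0^\infty\frac{N_B(z)-\frac12-z}{1+e^{-2i\phi}(z/\zeta)^s}\,\frac{dz}z\right\}.
\end{array}
\right\} \tag{19}
\end{equation}

\begin{description}
\item{\bf (iv) The Quantization Conditions}
\end{description}

Set $\kappa=ik_j$ in Eq.(16). Then $\rho(\kappa)=(-1)^j$, $\arg F(\kappa)=\pi(j/2-z_j)$ and $\hat\kappa=k_je^{-i\gamma/2}$. The last two terms of Eq.(16) add up to $\arg A(\hat\kappa)$ for even $j$ and to $\arg B(\hat\kappa)$ for odd $j$. We evaluate them by Eq.(18), which produces the kernel
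\begin{equation}
K(t)=\frac{s\sin\gamma}{\pi(t^s+t^{-s}+2\cos\gamma)},\qquad \int_0^\infty K(t)\frac{dt}t=s-1. \tag{20}
\end{equation}
Write $\epsilon_j=N_A-z$ for even $j$ and $\epsilon_j=N_B-z$ for odd $j$. The result is the closed system
\begin{equation}
z_j=\frac j2-G_j(z_j),\qquad G_j(\zeta)=\int_0^\infty K(\zeta/z)\,\epsilon_j(z)\,\frac{dz}z,\qquad j\ge1. \tag{21}
\end{equation}
It contains only the parameter $s$. The function $G_j$ depends on the terms $z_l$ whose parity is opposite to that of $j$.

\section{Solution of the Quantization Conditions}

We must show that Eq.(21) determines the sequence. Every admissible sequence has $|\epsilon_j|\le\eta+\frac12$, and $K$ has a fixed sign. Thus $|G_j|\le|s-1|(\eta+\frac12)$, and every admissible solution satisfies
\begin{equation}
\eta\le\eta_0=\frac{|s-1|}{2(1-|s-1|)}. \tag{22}
\end{equation}

\begin{description}
\item{\bf (i) From Dust to Stiff Matter, $0\le w\le1$}
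\end{description}

Here $|s-1|\le1/3$, so $\cos\gamma\ge1/2$ and $\eta_0\le1/4$. Let $\mathcal T$ be the map which replaces each $z_j$ by $j/2-G_j(z_j)$. We shall prove that it is a contraction. By convexity $\tan(|\gamma|/2)\le\sqrt3\,|s-1|$, and so
\begin{equation}
K_0=\max|K|=\frac s{2\pi}\tan\frac{|\gamma|}2\le
\begin{cases}1/16,&2/3\le s\le1,\\ 1/8,&1<s\le4/3.\end{cases} \tag{23}
\end{equation}
Put $h_\zeta(z)=|K(\zeta/z)|/z$. It has the following properties.

For all $s$, it decreases on $z\ge\zeta$. Its integral is at most $1/6$ over that range and at most $1/3$ over $z>0$. For $s\le1$ it decreases on all of $z>0$, being a multiple of $z^{s-1}/(z^{2s}+2\zeta^sz^s\cos\gamma+\zeta^{2s})$.

For $s>1$ it vanishes at $0$ and $\infty$, and it has a single maximum because $\log h_\zeta$ is concave in $\log z$. Further,
\[
\zeta h_\zeta\le\frac{s\sin\gamma}\pi\,\max_{t>0}\frac t{1+t^s}=\frac{\sin\gamma}\pi\,(s-1)^{(s-1)/s}\le\frac14.
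\]
For $s\le5/4$ the last step follows from $\sin\gamma\le\pi/4$. For $s\ge5/4$ it follows from $3^{-1/5}\sqrt3/(2\pi)<1/4$. Integrating by parts, we get for any bounded $P$ of locally bounded variation
\begin{equation}
\left|\int_0^\infty h_\zeta\,dP\right|\le\frac{\sup P-\inf P}{4\zeta},\qquad s>1. \tag{24}
\end{equation}

{\it An invariant set.} Let $\mathcal B$ be the set of sequences with $\eta\le\eta_*$, where $\eta_*=1/4$ for $s\le1$ and $\eta_*=1/8$ for $s>1$. We claim that $\mathcal T$ maps $\mathcal B$ into itself and that $\mathcal B$ contains every admissible solution. For $s\le1$ this follows from $\frac13\cdot\frac34=\frac14$ and Eq.(22).

Let $s>1$, and suppose that the terms entering $G_j$ deviate from $l/2$ by at most $\eta'$. Then $\epsilon_j$ lies between $-\eta'+S_1$ and $\eta'+S_2$, where $S_1,S_2$ are translates of the sawtooth $\frac12+\lfloor z\rfloor-z$. The primitive of the sawtooth has oscillation $1/8$, so Eq.(24) gives
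\begin{equation}
|G_j(\zeta)|\le\frac{\eta'}3+\frac1{32\zeta}. \tag{25}
\end{equation}
With $\eta'=1/8$ and $\zeta\ge3/8$ this is at most $1/8$, which proves invariance.

Now take any admissible solution, so that $\eta\le1/4$. For even $j$ we have $z_j\ge3/4$, and Eq.(25) gives $|z_j-j/2|\le\frac1{12}+\frac1{24}=\frac18$. For odd $j$ it then gives $|z_j-j/2|\le\frac1{24}+\frac1{32z_j}$, which is at most $1/8$ if $z_j\ge3/8$. The only remaining case is $1/4\le z_1<3/8$. There the inequality reads $(z_1-\frac38)(z_1-\frac1{12})\ge0$, which is false. This proves the claim.

{\it The contraction.} On $\mathcal B$ we have $|\partial G_j/\partial z_l|=h_\zeta(z_l)$. Since $\int|K'|\,dt=2K_0$, we also have $|\partial G_j/\partial\zeta|\le(1+2\eta_*)K_0/\zeta$. The set $\mathcal B$ is convex, so the Lipschitz constant of $\mathcal T$ in the supremum norm is bounded by the supremum of
\begin{equation}
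C_j=\frac{(1+2\eta_*)K_0}{z_j}+\sum_{l+j\ \rm odd}h_{z_j}(z_l). \tag{26}
\end{equation}
There are three cases.

(a) Let $j=1$. Then $z_{2i}\ge i-\eta_*\ge z_1$, so the sum is at most $K_0/(1-\eta_*)+\frac16$. Hence $C_1\le\frac38+\frac1{12}+\frac16=\frac58$ for $s\le1$, and $C_1\le\frac5{12}+\frac17+\frac16=\frac{61}{84}$ for $s>1$.

(b) Let $j\ge2$ and $s\le1$. The $i$th term of either parity is at least $i-\frac34$, and $h_{z_j}$ decreases. The sum is therefore at most $4K_0+\frac13$, and $C_j\le\frac18+\frac14+\frac13=\frac{17}{24}$.

(c) Let $j\ge2$ and $s>1$. The sum equals $\int h_{z_j}dz+\int h_{z_j}d\epsilon_j$. Here $z_j\ge7/8$ and $\epsilon_j$ has oscillation at most $5/4$. By Eq.(24), $C_j\le\frac5{28}+\frac13+\frac5{14}=\frac{73}{84}$.

All these numbers are less than $7/8$. Thus Eq.(21) has exactly one admissible solution, and the iteration
\begin{equation}
z^{(0)}_j=\frac j2,\quad z^{(L+1)}=\mathcal Tz^{(L)}\quad\text{satisfies}\quad
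\sup_j|z^{(L)}_j-z_j|\le\frac14\left(\frac78\right)^L. \tag{27}
\end{equation}

Let $A_k^{(L)},B_k^{(L)}$ be given by Eq.(19) with the sequence $z^{(L)}$. Since $2\phi\le2\pi/3$, the denominator in Eq.(19) has modulus at least $\frac12[1+(z/\zeta)^s]$. Moving one term $z_l$ therefore changes the exponent at a rate not exceeding $2s/\{z_l[1+(z_l/\zeta)^s]\}$. Comparing with an integral as in case (b), we see that these rates add up to at most $8s+2\log[1+(4\zeta)^s]$. Consequently
\begin{equation}
\left|\log\frac{A_k^{(L)}}{A_k}\right|,\ \left|\log\frac{B_k^{(L)}}{B_k}\right|
\le\left(\frac78\right)^L[4+\log(1+4z(k))]. \tag{28}
\end{equation}

\begin{description}
\item{\bf (ii) Fluids Softer than Radiation, $-1/3<w<1/3$}
\end{description}

Here $1<s<2$, and we adapt the monotonicity argument of Avila [12] to our coupled system. The standard integral
\[
\int_0^\infty\frac{u^{-1/s}\sin\gamma\,du}{u^2+2u\cos\gamma+1}=\frac{\pi\sin(\gamma/s)}{\sin(\pi/s)}=\pi
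\]
shows that $\int_0^\infty K(\zeta/z)\,dz=\zeta$. With the increasing function $\vartheta(u)=\arg(1+ue^{i\gamma})$, Eq.(21) is then equivalent to
\begin{equation}
\sum_{l+j\ \rm odd}\vartheta\big((z_j/z_l)^s\big)=
\begin{cases}\pi j/2,&j\text{ even},\\ (\pi j-\gamma)/2,&j\text{ odd}.\end{cases} \tag{29}
\end{equation}

Let $z$ and $z'$ be admissible solutions, so that $z_l/z'_l\to1$. If the supremum of this ratio exceeds one, it is attained at some $j$. Then $z_j/z_l\ge z'_j/z'_l$ for all $l$, strictly for large $l$, which contradicts Eq.(29). Interchanging $z$ and $z'$ proves uniqueness.

For an iteration, keep the old terms $z_l$ in Eq.(29) and solve for the new $z_j$. This has one solution, because the sum increases continuously from $0$ to $\infty$. The step preserves the termwise order of sequences. It also preserves $\eta\le\eta_0$, since the new term solves $\zeta=j/2-G_j(\zeta)$. Starting from $z_j=j/2+\eta_0$, the iterates therefore decrease and stay above the true solution. Their limit solves Eq.(29) by dominated convergence, and so it is the true solution.

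For $s>1$ the two terms in the numerators of Eq.(19) can be integrated separately. With $\theta=ck^{2/s}/\sin(\pi/s)$ we obtain
\begin{equation}
A_k=e^{-i\theta}\prod_{l\ \rm odd}\left(1+e^{2i\phi}\frac{k^2}{k_l^2}\right),\quad
B_k=bke^{i(\phi-\theta)}\prod_{l\ \rm even}\left(1+e^{2i\phi}\frac{k^2}{k_l^2}\right). \tag{30}
\end{equation}

We have now proved the main result.

\medskip
\noindent{\bf Theorem.} {\it In the flat FRW universe with constant $w>-1/3$, the solution of Eq.(1) with $T(0)=1$, $T'(0)=0$ satisfies Eq.(7). For every $k>0$ its connection coefficients are given by Eq.(19), where $(z_j)$ is an admissible solution of Eq.(21). For $-1/3<w\le1$ this is the only admissible solution. For $0\le w\le1$ it is the limit of the iteration (27), with the error bound (28). For $-1/3<w<1/3$ it is the limit of the monotone iteration of Eq.(29), and the coefficients are the products (30).}

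\section{Solutions in the Radiation- and Matter-Dominated Models}

\begin{description}
\item{\bf (i) The Flat Models}
\end{description}

For radiation $s=1$, so the kernel vanishes and $z_j=j/2$. Here $\zeta=k^2/4$ and $b=\sqrt\pi/2$. Evaluating Eq.(19) by Euler's product for the Gamma function, we get
\begin{equation}
A_k=\frac{\sqrt\pi\,(i\zeta/e)^{i\zeta}}{\Gamma(\frac12+i\zeta)},\qquad
B_k=\frac{\sqrt\pi\,ke^{i\pi/4}(i\zeta/e)^{i\zeta}}{2\,\Gamma(1+i\zeta)}. \tag{31}
\end{equation}
Thus $|T|^2\to\frac12(1+e^{-\pi k^2/2})$. This is the known result of the parabolic cylinder solution, and it serves as a check.

For matter $s=4/3$, $\phi=\gamma=\pi/3$, $b=(3/2)^{1/3}\Gamma(4/3)$ and $c=\Gamma(1/4)^2/(6\sqrt{2\pi})$. Eqs.(7) and (30) give
\begin{equation}
\lim_{t\to\infty}|T|^2=\prod_{l\ \rm odd}\left(1-\frac{k^2}{k_l^2}+\frac{k^4}{k_l^4}\right). \tag{32}
\end{equation}
The numbers $k_j$ satisfy $|ck_j^{3/2}/\pi-j/2|\le1/8$, and they are the only sequence with this property for which
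\begin{equation}
\sum_{l+j\ \rm odd}\arctan\frac{\sqrt3\,k_j^2}{2k_l^2+k_j^2}=
\begin{cases}\pi j/2,&j\text{ even},\\ \pi j/2-\pi/6,&j\text{ odd}.\end{cases} \tag{33}
\end{equation}
Eqs.(8) and (30) then give the exact spectrum of created fermions in the Einstein-de Sitter universe.

\begin{description}
\item{\bf (ii) The Open Models}
\end{description}

After a rescaling of $\tau$, we have $M=\mu\sinh\tau$ for radiation and $M=\mu(\cosh\tau-1)$ for matter, with $\mu$ proportional to the mass. Eq.(7) applies directly. To find the coefficients we compare with $\tilde M=\mu\tau$ and $\tilde M=\mu\tau^2/2$, respectively.

For $\tau\le1$, Taylor's theorem gives $M\ge\frac56\tilde M$ in both cases. It also gives $|M-\tilde M|\le\mu\tau^3/5$ for radiation and $|M-\tilde M|\le\mu\tau^4/23$ for matter. Let $k\le\mu^2$. We use Eq.(9) with $\tau^5=k/\mu^2$ in the first case and $\tau^7=k/\mu^2$ in the second. The coefficients then differ from those of the flat model by at most
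\begin{equation}
\Delta=3\,(k^4/\mu^3)^{1/5}\ \text{ (radiation)},\qquad
\Delta=5\,(k^5/\mu^3)^{1/7}\ \text{ (matter)}. \tag{34}
\end{equation}
The characteristic momenta of the two flat models are of order $\mu^{1/2}$ and $\mu^{1/3}$. At these momenta $\Delta$ tends to zero as the mass grows.

\begin{description}
\item{\bf (iii) The Closed Models}
\end{description}

Now $M=\mu\sin\tau$ or $M=\mu(1-\cos\tau)$, and the same Taylor bounds hold. Beyond the time of maximal expansion we replace $M$ by an increasing unbounded continuation, which does not alter $T$ at earlier times. Eqs.(7) and (9) then show that, for $k\le\mu^2$ and throughout the expanding phase,
\[
\left|T-\bar A_k^{\rm flat}e^{-i(mt+\Omega)}\right|\le\frac k{mR}+\Delta,
\]
where $\Omega$ is the phase (3) of the closed model.

\section{Discussion of the Results}

Eq.(7) shows that, in every ever-expanding model of section two, $|T|$ tends to a constant strictly between $0$ and $1$. The law $T\cong R^{-1}$ of [2] therefore does not hold for the solution studied there. Only the multiples of $\Psi^\perp$ have a decaying first component. For the big-bang solution, $k/(mR)$ bounds the correction to an undamped oscillation.

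In the flat models the amplitude and phase of this oscillation are now determined for every decelerating one-fluid universe with $w\le1$. A single sequence serves for all masses and momenta. For $n>1$ the numbers $k_j^2$ are the Dirichlet and the nonzero Neumann eigenvalues of $-d^2/dx^2+x^{2n}-nx^{n-1}$ on the half-line, but no differential equation has to be solved to find them. The kernel has total weight $s-1=(1-3w)/[3(1+w)]$, which is proportional to the trace of the stress tensor of the fluid. This explains why radiation is the case in which the conditions decouple and Gamma functions appear.

The solution is exact in the sense of the Bethe ansatz; it is not an expression in classical special functions. We do not claim that the rate $7/8$ is optimal. For $w>1$, Eqs.(19) and (21) remain valid, but we have not proved uniqueness or convergence. For the curved models the coefficients have been found only up to the error (34).

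\vspace{1cm}
{\bf\large References}

\begin{description}
\item{[1]} Zecca, A.: J. Math. Phys. {\bf 37} (1996) 874; Nuovo Cimento {\bf B113} (1998) 915.
\item{[2]} Sharif, M.: Chin. J. Phys. {\bf 40} (2002) 526; gr-qc/0401065.
\item{[3]} Barut, A.O. and Duru, I.H.: Phys. Rev. {\bf D36} (1987) 3705.
\item{[4]} Dhungel, P.R. and Khanal, U.: arXiv:1109.6412.
\item{[5]} Finster, F. and Reintjes, M.: Class. Quantum Grav. {\bf 26} (2009) 105021.
\item{[6]} Figueiredo, B.D.B.: J. Phys. {\bf A35} (2002) 2877.
\item{[7]} Yagdjian, K. and Galstian, A.: arXiv:2103.01405.
\item{[8]} Lehto, J. and Suominen, K.-A.: arXiv:1205.6604; Ashhab, S., Ilinskaya, O.A. and Shevchenko, S.N.: arXiv:2208.11416.
\item{[9]} Voros, A.: math-ph/9903045; math-ph/0005029.
\item{[10]} Dorey, P. and Tateo, R.: J. Phys. {\bf A32} (1999) L419.
\item{[11]} Suzuki, J.: J. Stat. Phys. {\bf 102} (2001) 1029; quant-ph/0003066.
\item{[12]} Avila, A.: Commun. Math. Phys. {\bf 249} (2004) 305; math/0306218.
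\item{[13]} Destri, C. and de Vega, H.J.: Phys. Rev. Lett. {\bf 69} (1992) 2313.
\item{[14]} Parker, L.: Phys. Rev. {\bf D3} (1971) 346.
\item{[15]} Murodov, S., Rayimbaev, J. and Ahmedov, B.: arXiv:2612.41982.
\end{description}

\end{document}
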